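\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\ld}{\underline{d}}
\newcommand{\dimM}{\overline{\dim}_M}
\DeclareMathOperator{\Inf}{Inf}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title{Symmetrisation and sharp bounds for popular differences in trees}
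\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ramsey theory on trees, popular difference sets, entropy, inverse theorems}

\begin{document}

\begin{abstract}
We associate to every tree $T$ a spherically symmetric tree of at least the same dimension with the following property: for each finite configuration, all but finitely many of the common differences with which it appears in the symmetric tree are popular in $T$. This gives optimal lower bounds for the density of the popular differences of arithmetic subtrees of every height, improving a theorem of Fish and Jiang. It also extends their inverse theorems to the optimal threshold $2$, and we answer two of their questions. The proof combines a correspondence principle based on signatures with an entropy argument for stationary processes.
\end{abstract}

\maketitle

\section{Introduction}

Furstenberg and Weiss \cite{FW} proved that a tree of positive dimension contains arithmetic replicas of every finite binary tree. Pach, Solymosi, and Tardos \cite{PST} deduced this from Szemer\'edi's theorem by counting signatures, and there are now versions for products of trees \cite{BF,FS}. Fish and Jiang \cite{FJ} asked how many common differences such replicas must have. For replicas of height two they bounded the density of the popular differences from below by the dimension, and studied the trees for which this bound is nearly attained.

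We first recall the situation in the integers. For $E\subset\bN=\{0,1,\ldots\}$ write $\ld(E)$ for the lower density, and $d(E)$ for the density when it exists. For $k\ge2$ and $0<\theta\le1$ put
\[
\Delta_k(E)=\{n\in\bN\colon E\cap(E-n)\cap\cdots\cap(E-(k-1)n)\neq\emptyset\},\qquad
\kappa_k(\theta)=\inf_{d(E)\ge\theta}\ld(\Delta_k(E)).
\]
A covering argument going back to Ruzsa \cite{Ru} (see also \cite{StT}) gives $\kappa_2(\theta)=1/\lfloor1/\theta\rfloor$. For $k\ge3$ we know no formula for $\kappa_k$, but it is positive by Szemer\'edi's theorem.

A set $E$ determines a tree of dimension $d(E)$, which branches fully on the levels in $E$ and nowhere else. The common differences of its replicas of height $k$ form the set $\Delta_k(E)$. Thus no bound for trees can be better than the corresponding bound for integers. We prove the converse: up to finitely many common differences, trees whose branching depends only on the level are the worst case for all configurations at once.

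\subsection{Main results}

We use the notation of \cite{FJ}, which is recalled in Section \ref{setup}. Fix $q\ge2$ and consider trees in which every vertex has between $1$ and $q$ children. Their Hausdorff, upper Minkowski, and Assouad dimensions satisfy $\dim T\le\dimM T\le\dim_AT$. For a configuration (finite tree) $C$, let $C_n$ be the set of vertices of $T$ at which $C$ appears with parameter (common difference) $n$. The sets of popular differences, or generic parameters, are
\[
\overline G(C)=\{n\in\bN\colon\overline d(C_n)>0\},\qquad G^\ast(C)=\{n\in\bN\colon d^\ast(C_n)>0\}.
\]
To treat these together, call a pair $(G,s)$ with $s>0$ \emph{admissible} for $T$ if
\[
G=\overline G\ \text{ and }\ s\le\dimM T,\qquad\text{or}\qquad G=G^\ast\ \text{ and }\ s\le\dim_AT.
\]
Throughout this subsection $(G,s)$ is admissible. We state the applications for binary configurations, which is the case $r=2$ of the results proved later. Write $D^k$ for the full binary tree of height $k$ and $D=D^2$. The configuration $F$ is obtained from $D$ by deleting one pair of sibling leaves.

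\subsubsection{Symmetrisation}

A tree is \emph{spherically symmetric} if the number of children of a vertex depends only on its level.

\begin{thmx}[= Theorem \ref{symm}]\label{A}
For every tree $T$ there is a spherically symmetric tree $T'$ with $\dim T'\ge s$ such that, for every configuration $C$, all but finitely many of the parameters with which $C$ appears in $T'$ belong to $G(C,T)$.
\end{thmx}

The dimension cannot be increased and the finite exceptional sets cannot be dispensed with (Remark \ref{optimal}). In particular, $T'$ cannot in general be found inside $T$. The arguments of \cite{PST,FS} do find replicas inside $T$, but these occupy a proportion of the levels which can be much smaller than $s$.

\subsubsection{Direct results}

The direct theorem of Fish and Jiang \cite[Theorem A]{FJ} states that
\[
\ld(\overline G(F))\ge\ld(\overline G(D))\ge\dimM T,\qquad \ld(G^\ast(F))\ge\ld(G^\ast(D))\ge\dim T.
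\]
We are not aware of any later improvement. Theorem \ref{A} gives the optimal bound, for replicas of every height and with Assouad dimension in place of Hausdorff dimension.

\begin{thmx}[= Theorem \ref{direct} for $r=2$]\label{B}
For every $k\ge2$ we have $\ld(G(D^k))\ge\kappa_k(s)$. In particular,
\[
\ld(G(F))\ge\ld(G(D))\ge\frac1{\lfloor1/s\rfloor}.
\]
These bounds are best possible for every $k$ and every $s\in(0,1]$.
\end{thmx}

\subsubsection{Inverse results}

It is shown in \cite[Theorem 6.4]{FJ} that if $\ld(G^\ast(F))<\frac32\dim T$, then $G^\ast(F)$ contains $m\bN$ for some $m\ge1$. We replace $3/2$ by $2$ and $F$ by $D$, and allow either notion of density.

\begin{thmx}[see Theorem \ref{inverse2}]\label{C}
If $\ld(G(D))\le\beta s$ with $\beta<2$, then $G(D)$ contains all large multiples of some positive integer $m\le((2-\beta)s)^{-1}$. This fails for $\beta=2$.
\end{thmx}

For $\beta<3/2$ we can locate taller configurations. Let $\lambda_k$ be the exponential growth rate of the number of words over $\{0,\ldots,q-1\}$ with no $k$ consecutive nonzero letters. Let $V^{m,k}$ be the truncation at level $k+1$ of the tree determined by $m\bN$.

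\begin{thmx}[= Theorem \ref{inverse32} for $r=2$]\label{D}
If $\ld(G(D))\le\beta s$ with $\beta<3/2$, then there is an integer $m$ with $s\le1/m\le\beta s$ for which the following hold.
\begin{itemize}
\item[(a)] If $(1-\beta^{-1})k<1$, then $G(D^k)$ contains all large multiples of $m$.
\item[(b)] If $\beta\log_q\lambda_k<1$, then $G(D^k)$ contains all multiples of $m$.
\item[(c)] If $\beta=1$, then $1\in G(V^{m,k})$ for every $k$.
\end{itemize}
\end{thmx}

Part (c) contains \cite[Theorems C and D]{FJ} under a weaker hypothesis. The conditions in (a) and (b) are sharp. Question 6.5 of \cite{FJ} asks whether the condition in (a) forces $D^k$ to be generic with parameter $m$. The answer is no for the period $m$ itself (Example \ref{sharp}), and by (a) it is yes for all its large multiples. We also answer \cite[Question 1.1]{FJ} affirmatively (Corollary \ref{q1}).

\subsection*{Organisation of the paper}
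Section \ref{setup} contains the definitions. In Section \ref{corr} we pass from a tree to a stationary process whose entropy is at least the dimension. The main step is in Section \ref{entropy}, where entropy is converted into density without loss. Theorems \ref{A} and \ref{B} are proved in Section \ref{directsec}. Section \ref{returns} concerns return times, and Theorems \ref{C} and \ref{D} are proved in Section \ref{inversesec}.

\section{Trees and stationary processes}\label{setup}

Put $[q]=\{1,\ldots,q\}$, $\Lambda_r=\{0,\ldots,r-1\}$, and $\Lambda=\Lambda_q$. Logarithms without a subscript are natural.

\subsection*{Combinatorial setup}

A \emph{tree} is a nonempty set $T$ of finite words over $\Lambda$ which is closed under taking prefixes and in which every word has a proper extension. We write $l(w)$ for the length of $w$, $w_{<i}$ for its prefix of length $i$, $T(N)$ for the words of length $N$ in $T$, and $T^v=\{w\colon vw\in T\}$. Then
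\[
\dimM T=\limsup_{N\to\infty}\frac{\log_q|T(N)|}N,\qquad \dim_AT=\lim_{N\to\infty}\max_{v\in T}\frac{\log_q|T^v(N)|}N,
\]
and $\dim T$ is the Hausdorff dimension of the set of infinite branches, where cylinders of length $N$ have diameter $q^{-N}$. For $V\subset T$ define
\begin{align*}
\overline d(V)&=\limsup_{N\to\infty}\frac1{|T(N)|}\sum_{w\in T(N)}\frac1{N+1}\sum_{i=0}^N1_V(w_{<i}),\\
d^\ast(V)&=\limsup_{N\to\infty}\ \sup_{\tau,v}\frac1{N+1}\sum_{l(u)\le N}\frac{\tau(vu)}{\tau(v)}1_V(vu).
\end{align*}
Here $\tau$ ranges over probability measures on the infinite branches of $T$, and $v$ over vertices whose cylinder has mass $\tau(v)>0$.

A \emph{configuration} is a nonempty finite set $C$ of words closed under prefixes. It \emph{appears at $v\in T$ with parameter $n\ge1$} if there is a map $\iota\colon C\to T$ which preserves longest common prefixes and satisfies $\iota(\emptyset)=v$ and $l(\iota(w))=l(v)+nl(w)$. The set of such $v$ is $C_n=C_n(T)$. By convention $C_0=T$.

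For $b\in[q]^\bN$ and $c=(c_0,\ldots,c_{k-1})\in[q]^k$ define
\[
T_b=\bigcup_{N\ge0}\prod_{i<N}\Lambda_{b_i},\qquad D(c)=\bigcup_{N\le k}\prod_{i<N}\Lambda_{c_i}.
\]
If $N^{-1}\sum_{i<N}\log_qb_i$ converges, then its limit equals both $\dimM T_b$ and $\dim T_b$, by the mass distribution principle. For $2\le r\le q$ and $E\subset\bN$, let $T^r_E$ be the tree $T_b$ with $b_i=q$ on $E$ and $b_i=r-1$ elsewhere. The configurations of \cite{FJ} are
\[
D^{r,k}=D(\underbrace{r,\ldots,r}_k),\qquad F^r=\{\emptyset\}\cup\Lambda_r\cup0\Lambda_r,\qquad V^{r,m,k}=\{v\in T^r_{m\bN}\colon l(v)\le k+1\}.
\]
Since $F^r\subset D^{r,2}$, we have $G(D^{r,2})\subset G(F^r)$.

The \emph{profile} of a configuration of height $k$ is the word $c\in[q]^k$ in which $c_j$ is the largest number of children of a vertex on level $j$. A sequence $x$ with values in $[q]$ \emph{dominates $(c,n)$ at $i$} if $x_{i+jn}\ge c_j$ for $0\le j<k$.

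\begin{lemma}\label{profile}
Let $C$ have profile $c\in[q]^k$, and let $n\ge1$.
\begin{itemize}
\item[(a)] A vertex $v$ lies in $C_n(T_b)$ if and only if $b$ dominates $(c,n)$ at $l(v)$.
\item[(b)] Suppose that $x\in[q]^N$ dominates $(c,n)$ at $0$ and $kn\le N$. If $D(x)$ appears at $v\in T$ with parameter $1$, then $v\in C_n(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
After relabelling children we may assume $C\subset D(c)$. The map
\[
a_0\cdots a_{j-1}\mapsto a_00^{n-1}\cdots a_{j-1}0^{n-1}
\]
then embeds $C$ with parameter $n$ in $D(x)$, for any $x$ as in (b). This proves (b) and one direction of (a). Conversely, $\iota$ sends distinct children of $w$ to descendants of distinct children of $\iota(w)$, so $\iota(w)$ has at least as many children as $w$.
\end{proof}

\subsection*{Dynamical setup}

A \emph{process} is a stationary random sequence $\xi=(\xi_i)_{i\in\bZ}$ with values in $[q]$. For $J\subset\bZ$ write $\xi_J=(\xi_j)_{j\in J}$. The entropy of $\xi$ is $h(\xi)=\lim_NH(\xi_{[0,N)})/N$. For a profile $c$ define the set of return times
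\[
\cR_c(\xi)=\{n\ge1\colon\bP(\xi\text{ dominates }(c,n)\text{ at }0)>0\}.
\]
Finally, put
\[
\theta_r(s)=\frac{s-\log_q(r-1)}{1-\log_q(r-1)},
\]
so that $\theta_2(s)=s$. For any $[q]$-valued random variable $X$, bounding $X$ by $q$ or by $r-1$ gives
\begin{equation}\label{theta}
\bE\log X\ge s\log q\quad\Longrightarrow\quad\bP(X\ge r)\ge\theta_r(s).
\end{equation}

\section{A correspondence principle via signatures}\label{corr}

\subsection{The signature of a vertex}

The next lemma is a bijective form of the signature counts in \cite[Lemma 3]{PST} and \cite[Section 2]{FS}. The underlying recursion is known in extremal set theory as order shattering \cite{ARS}. What we need in addition is its compatibility with suffixes.

\begin{lemma}\label{signature}
There are injections $\sigma_T\colon T(N)\to[q]^N$, defined for all trees $T$ and all $N$, with the following property. If $\sigma_T(w)=(x_0,\ldots,x_{N-1})$ and $0\le i\le N$, then $D(x_i,\ldots,x_{N-1})$ appears at $w_{<i}$ with parameter $1$.
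\end{lemma}

\begin{proof}
Let $\Sigma_N(T)$ be the set of $x\in[q]^N$ such that $D(x)$ appears at the root of $T$ with parameter $1$. Then $(r,x)\in\Sigma_N(T)$ if and only if $x\in\Sigma_{N-1}(T^a)$ for at least $r$ letters $a\in T(1)$.

We define $\sigma_T\colon T(N)\to\Sigma_N(T)$ by induction, the case $N=0$ being trivial. Given $aw\in T(N)$, put $x=\sigma_{T^a}(w)$. The letter $a$ belongs to the set $\{a'\in T(1)\colon x\in\Sigma_{N-1}(T^{a'})\}$. If it is the $r$-th smallest element of this set, put $\sigma_T(aw)=(r,x)$, which lies in $\Sigma_N(T)$. The pair $(r,x)$ determines $a$, and then $w$ by induction, so $\sigma_T$ is injective. By construction $\sigma_T(vw)$ ends with $\sigma_{T^v}(w)$, which gives the stated property.
\end{proof}

\subsection{Correspondence principle}

As in \cite{FW,FJ} we average along a random branch, but we record its signature.

\begin{thm}\label{correspondence}
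Let $(G,s)$ be admissible for $T$. There is an ergodic process $\xi$ with $h(\xi)\ge s\log q$ such that $\cR_c(\xi)\subset G(C)$ for every configuration $C$, where $c$ is the profile of $C$.
\end{thm}

\begin{proof}
Choose $N_t\to\infty$ and $v_t\in T$ with $\liminf_tN_t^{-1}\log_q|T^{v_t}(N_t)|\ge s$, taking $v_t=\emptyset$ if $G=\overline G$. Fix $t$ and write $N=N_t$, $v=v_t$. Let $w$ be uniformly distributed on $T^v(N)$ and let $x=\sigma_{T^v}(w)$, extended by $x_i=1$ for $i\notin[0,N)$. Let $\mu_t$ be the average of the laws of the shifts $(x_{i+j})_{j\in\bZ}$ over $0\le i<N$. Along a subsequence $\mu_t$ converges weakly to a shift-invariant measure $\mu$ on $[q]^\bZ$.

By injectivity $H(x)=\log|T^v(N)|$. Fix $M\ge1$. The blocks $[i,i+M)$ with $0\le i<N$ and $i$ in a given class modulo $M$ cover $[M,N)$. Concavity and subadditivity of entropy therefore give
\[
H_{\mu_t}(\xi_{[0,M)})\ge\frac1N\sum_{i<N}H(x_{[i,i+M)})\ge\frac MN\bigl(\log|T^v(N)|-M\log q\bigr).
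\]
Letting $t\to\infty$ and then $M\to\infty$, we see that $\mu$ has entropy at least $s\log q$.

Let $C$ have profile $c\in[q]^k$. If $x$ dominates $(c,n)$ at some $i$ with $0\le i\le N-kn$, then $vw_{<i}\in C_n$ by Lemmas \ref{signature} and \ref{profile}(b). Hence the clopen set $U_{c,n}$ of sequences dominating $(c,n)$ at $0$ satisfies
\[
\mu_t(U_{c,n})\le\frac1N\sum_{i<N}\bP(vw_{<i}\in C_n)+\frac{kn}N.
\]
If $G=\overline G$, the upper limit of the right side is at most $\overline d(C_n)$. If $G=G^\ast$, it is at most $d^\ast(C_n)$: take for $\tau$ the law of any infinite branch continuing $vw$. Thus $\mu(U_{c,n})=0$ whenever $n\notin G(C)$.

These countably many null sets remain null for almost every ergodic component of $\mu$. The entropy of $\mu$ is the average of the entropies of its components, so one such component has entropy at least $s\log q$.
\end{proof}

\section{From entropy to density}\label{entropy}

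\begin{thm}\label{process}
For every ergodic process $\xi$ there is an ergodic process $\zeta$ such that
\[
\bE\log\zeta_0\ge h(\xi)
\]
and $\cR_c(\zeta)\setminus\cR_c(\xi)$ is finite for every profile $c$.
\end{thm}

We reveal $\xi$ on a random set of coordinates and let $\zeta_i$ be, roughly, the largest value of $\xi_i$ that remains plausible. Thus $\zeta$ plays the part of a container in the sense of \cite{KW,BMS,SaT}. That revealing random coordinates weakens correlations is the pinning lemma of Montanari \cite{Mo}, and a related conditioning argument is used for hypergraphs in \cite{KS}. Inequality \eqref{area} below is a version of Kieffer's random ordering formula \cite{Ki}, known in coding theory as the area theorem \cite{AKB}. A qualitative relation between entropy and density in hereditary shifts appears in \cite{Kw}. Here we need the errors to be summable in $n$, and we need to lose no entropy at all.

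\subsection{Revealing a random set of coordinates}

Write $h=h(\xi)$, and for $J\subset\bZ$ put
\[
\phi(J)=H(\xi_0\mid\xi_{J\setminus\{0\}}).
\]
The function $\phi$ is nonincreasing with respect to inclusion. By martingale convergence it is the limit of $\phi(J\cap[-M,M])$ as $M\to\infty$, so it is Borel. For $0<p<1$ let $Q_p\subset\bZ$ be a random set, independent of $\xi$, containing each integer independently with probability $p$. Define
\[
\Phi(p)=\bE\,\phi(Q_p),\qquad \Inf_p(j)=\bE\bigl[\phi(Q_p\setminus\{j\})-\phi(Q_p\cup\{j\})\bigr]\ge0.
\]

\begin{lemma}\label{dichotomy}
There is $p\in(0,1)$ for which one of the following holds:
\begin{itemize}
\item[(i)] $\Phi(p)>h$ and $\sum_{j\neq0}\Inf_p(j)<\infty$;
\item[(ii)] $\Phi(p)=h$ and $\Inf_p(j)=0$ for all $j\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{area}
\int_0^1\Phi(p)\,dp\ge h.
\end{equation}
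Let $(u_i)_{i\in\bZ}$ be independent and uniform on $[0,1]$. Apply the chain rule to $\xi_0,\ldots,\xi_{N-1}$ in order of increasing $u_i$ and take expectations. By stationarity,
\[
H(\xi_{[0,N)})=\sum_{i=0}^{N-1}\bE\,\phi\bigl(\{j-i\colon0\le j<N,\ u_j<u_i\}\bigr).
\]
Conditioning on $u_i=p$ shows that each term with $M\le i<N-M$ is at most $\int_0^1\bE\,\phi(Q_p\cap[-M,M])\,dp$. The other terms are at most $\log q$. Dividing by $N$, and letting $N\to\infty$ and then $M\to\infty$, gives \eqref{area}.

Next, $\Phi$ is nonincreasing and hence differentiable almost everywhere. At any point of differentiability,
\begin{equation}\label{russo}
\sum_{j\ne0}\Inf_p(j)\le-\Phi'(p).
\end{equation}
Indeed, let $J\subset\bZ\setminus\{0\}$ be finite, and let $\Phi_J(t)$ be the expectation of $\phi$ when the inclusion probability is $t$ on $J$ and $p$ elsewhere. This is a polynomial in $t$ with $\Phi_J'(p)=-\sum_{j\in J}\Inf_p(j)$. We have $\Phi_J(p)=\Phi(p)$ and $\Phi_J(t)\ge\Phi(t)$ for $t>p$. Hence $\Phi_J'(p)\ge\Phi'(p)$, and \eqref{russo} follows.

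If $\Phi(p_0)>h$ for some $p_0$, then (i) holds at any point of differentiability $p<p_0$. Otherwise \eqref{area} and monotonicity force $\Phi=h$ on $(0,1)$, and \eqref{russo} gives (ii).
\end{proof}

Fix such a $p$ and write $Q=Q_p$ and $\Inf=\Inf_p$. The pair $(\xi,Q)$ is ergodic under the shift $S$, being the product of an ergodic system and a Bernoulli shift. For finite $e\subset\bZ$, let $\sG_e$ be the $\sigma$-algebra generated by $Q$ and the values of $\xi$ on $Q\setminus e$. For $0<\rho<1$ define the process
\[
\zeta^\rho_i=\max\{r\in[q]\colon\bP(\xi_i\ge r\mid\sG_{\{i\}})\ge\rho\},
\]
choosing versions with $\zeta^\rho_i=\zeta_0^\rho\circ S^i$. As $\rho\to0$, $\zeta_i^\rho$ increases to the largest value $\zeta^0_i$ of positive conditional probability. The conditional law of $\xi_0$ is supported on $\{1,\ldots,\zeta_0^0\}$, so
\begin{equation}\label{size}
\lim_{\rho\to0}\bE\log\zeta_0^\rho=\bE\log\zeta_0^0\ge H(\xi_0\mid\sG_{\{0\}})=\Phi(p).
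\end{equation}

\begin{lemma}\label{summable}
Let $c\in[q]^k$ and $0<\rho<1$. There is a constant $L=L(k,p,\rho)$ such that for every positive integer $n\notin\cR_c(\xi)$,
\[
\bP(\zeta^\rho\text{ dominates }(c,n)\text{ at }0)\le L\sum_{0<|j|<k}\Inf(jn).
\]
\end{lemma}

\begin{proof}
Let $e=\{0,n,\ldots,(k-1)n\}$, and write $r_i=c_{i/n}$ for $i\in e$. Put
\[
\delta_i=H(\xi_i\mid\sG_e)-H(\xi_i\mid\sG_e,\xi_{e\setminus\{i\}}),\qquad\delta=\sum_{i\in e}\delta_i.
\]
We first bound $\delta$ by influences. By independence and stationarity, $\delta_i=\bE[\phi(Q\setminus J)-\phi(Q\cup J)]$, where $J=(e-i)\setminus\{0\}$. Add the elements of $J$ to $Q\setminus J$ one at a time. The expected decrease of $\phi$ on adding $j$ is the expectation of the nonnegative quantity $\phi(Q\setminus\{j\})-\phi(Q\cup\{j\})$, conditioned on a prescribed value of $Q\cap(J\setminus\{j\})$. The conditioning event has probability at least $\min(p,1-p)^k$. Therefore
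\begin{equation}\label{delta}
\delta\le k\min(p,1-p)^{-k}\sum_{0<|j|<k}\Inf(jn).
\end{equation}

For $i\in e$ let
\[
f_i=\bP(\xi_i\ge r_i\mid\sG_{\{i\}}),\qquad g_i=\bP(\xi_i\ge r_i\mid\sG_e).
\]
Since $\sG_e\subset\sG_{\{i\}}\subset\sG_e\vee\sigma(\xi_{e\setminus\{i\}})$, Pinsker's inequality gives
\begin{equation}\label{pinsker}
2\,\bE(f_i-g_i)^2\le H(\xi_i\mid\sG_e)-H(\xi_i\mid\sG_{\{i\}})\le\delta_i.
\end{equation}

Let $\nu$ be the conditional law of $\xi_e$ given $\sG_e$, and let $\nu'$ be the product of its marginals. The set $\{x\in[q]^e\colon x_i\ge r_i\text{ for all }i\in e\}$ has $\nu'$-measure $\prod_ig_i$. Almost surely it has $\nu$-measure zero, because $n\notin\cR_c(\xi)$. By Jensen's inequality, the relative entropy satisfies
\[
D_{\mathrm{KL}}(\nu\,\|\,\nu')\ge-\log\nu'(\operatorname{supp}\nu)\ge-\log\Bigl(1-\prod_ig_i\Bigr)\ge\prod_ig_i.
\]
Taking expectations and using the chain rule,
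\begin{equation}\label{product}
\bE\prod_{i\in e}g_i\le\sum_{i\in e}H(\xi_i\mid\sG_e)-H(\xi_e\mid\sG_e)\le\delta.
\end{equation}

If $\zeta^\rho$ dominates $(c,n)$ at $0$, then $f_i\ge\rho$ for all $i\in e$. In that case either every $g_i$ is at least $\rho/2$, or $|f_i-g_i|\ge\rho/2$ for some $i$. By \eqref{product}, \eqref{pinsker}, and Markov's inequality, this has probability at most $((2/\rho)^k+2/\rho^2)\delta$. Now apply \eqref{delta}.
\end{proof}

\subsection{Proof of Theorem \ref{process}}

Suppose first that alternative (ii) of Lemma \ref{dichotomy} holds. Lemma \ref{summable} gives $\cR_c(\zeta^\rho)\subset\cR_c(\xi)$ for all $c$ and $\rho$. Letting $\rho\to0$, we get $\cR_c(\zeta^0)\subset\cR_c(\xi)$. By \eqref{size} we may take $\zeta=\zeta^0$.

Suppose now that (i) holds. By \eqref{size} we can fix $\rho>0$ and $\gamma>0$ with $\bE\log\zeta_0^\rho\ge h+\gamma\log q$. A profile with no entry greater than $1$ has $\cR_c(\xi)=\{1,2,\ldots\}$ and can be ignored. For every other profile $c\in[q]^k$, choose $j(c)$ with $c_{j(c)}\ge2$, and let $W_{c,n}$ be the event that $\zeta^\rho$ dominates $(c,n)$ at $-j(c)n$. By stationarity and Lemma \ref{summable},
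\[
\sum_{n\notin\cR_c(\xi)}\bP(W_{c,n})\le Lk\sum_{j\ne0}\Inf(j)<\infty.
\]
There are countably many profiles, so we can choose positive integers $N_c$ such that
\[
W=\bigcup_c\ \bigcup_{n\ge N_c,\ n\notin\cR_c(\xi)}W_{c,n}
\]
has probability less than $\gamma$. Put $\zeta_i=1$ on $S^{-i}W$ and $\zeta_i=\zeta_i^\rho$ elsewhere. Then $\zeta$ is a factor of $(\xi,Q)$, hence ergodic, and $\bE\log\zeta_0\ge h$.

Let $n\ge N_c$ with $n\notin\cR_c(\xi)$, and suppose that $\zeta$ dominates $(c,n)$ at $0$. Then so does $\zeta^\rho\ge\zeta$, which means that the event $S^{-j(c)n}W_{c,n}$ occurs. Hence $\zeta_{j(c)n}=1<c_{j(c)}$, a contradiction. Thus $\cR_c(\zeta)\setminus\cR_c(\xi)\subset[1,N_c)$. \qed

\section{Proof of direct theorems}\label{directsec}

\begin{thm}\label{symm}
Let $(G,s)$ be admissible for $T$. There is $b\in[q]^\bN$ with $\dim T_b\ge s$ such that
\[
\{n\in\bN\colon C_n(T_b)\ne\emptyset\}\setminus G(C,T)
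\]
is finite for every configuration $C$. Moreover, for $2\le r\le q$ the set $\{i\colon b_i\ge r\}$ has a density, which is at least $\theta_r(s)$.
\end{thm}

\begin{proof}
Take $\xi$ from Theorem \ref{correspondence} and then $\zeta$ from Theorem \ref{process}. Almost every realisation $b$ of $(\zeta_i)_{i\ge0}$ has two properties. Each $r\in[q]$ occurs in $b$ with frequency $\bP(\zeta_0=r)$, and $b$ nowhere dominates a pair $(c,n)$ with $n\ge1$ and $n\notin\cR_c(\zeta)$. Fix such a $b$.

The first property gives $\dim T_b=\bE\log_q\zeta_0\ge s$, and with \eqref{theta} it gives the last assertion. If $C$ has profile $c$ and appears in $T_b$ with parameter $n\ge1$, then $n\in\cR_c(\zeta)$ by Lemma \ref{profile}(a) and the second property. All but finitely many such $n$ lie in $\cR_c(\xi)\subset G(C,T)$.
\end{proof}

\begin{remark}\label{optimal}
Let $q=2$ and let $T$ be the tree of words not containing $11$. Its dimension is $\log_2\frac{1+\sqrt5}2=0.694\ldots$, and $D^{2,2}_1(T)=\emptyset$. If $\dim T_b>1/2$, then $b$ has two consecutive entries equal to $2$, so $D^{2,2}_1(T_b)\neq\emptyset$. Thus exceptional parameters must be allowed.

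To see that the dimension cannot be increased, note that
\begin{equation}\label{oneclass}
\text{if $E$ is infinite and $\Delta_2(E)\setminus m\bN$ is finite, then $E$ lies in one class modulo $m$.}
\end{equation}
Indeed, every large element of $E$ is congruent to any given element of $E$. If $T=T^2_{m\bN}$ and $T_b$ satisfies the conclusion of the theorem for $C=D^{2,2}$, then \eqref{oneclass} applies to $\{i\colon b_i\ge2\}$. Hence $\dim T_b\le1/m=\dim T$.
\end{remark}

\begin{thm}\label{direct}
Let $(G,s)$ be admissible for $T$, let $2\le r\le q$, and suppose $\theta=\theta_r(s)>0$. There is $E\subset\bN$ with $d(E)\ge\theta$ such that $\Delta_k(E)\setminus G(D^{r,k})$ is finite for all $k\ge2$. Consequently
\[
\ld(G(D^{r,k}))\ge\kappa_k(\theta),\qquad\ld(G(F^r))\ge\ld(G(D^{r,2}))\ge\frac1{\lfloor1/\theta\rfloor}.
\]
In each case the right side is the infimum of the left side over all trees with $\dim T\ge s$.
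\end{thm}

\begin{proof}
Take $b$ from Theorem \ref{symm} and let $E=\{i\colon b_i\ge r\}$. By Lemma \ref{profile}(a), $\Delta_k(E)$ is the set of parameters with which $D^{r,k}$ appears in $T_b$. This proves the first assertion and the bound by $\kappa_k(\theta)$.

For the second bound we recall the covering argument. Put $\ell=\lfloor1/\theta\rfloor$. Any set $Y\subset\bZ$ for which the translates $E+y$, $y\in Y$, are disjoint has at most $\ell$ elements. A maximal such set satisfies $Y+(E-E)=\bZ$. Hence $N\le\ell\,|\Delta_2(E)\cap[0,N)|+O(1)$, and $\ld(\Delta_2(E))\ge1/\ell$.

Conversely, if $d(E)\ge\theta$ then $\dim T^r_E\ge s$. In this tree $G(D^{r,k})\subset\Delta_k(E)$ and $G(F^r)\subset\Delta_2(E)$, by Lemma \ref{profile}(a). Taking the infimum over $E$, respectively $E=\ell\bN$, proves the last assertion.
\end{proof}

\begin{remark}
Any bound in Szemer\'edi's theorem makes this explicit. Suppose that every subset of $\{1,\ldots,N\}$ with at least $\theta N$ elements contains a nontrivial $k$-term progression, and let $d(E)\ge\theta$. For each $n\ge1$, some translate of $\{n,2n,\ldots,Nn\}$ contains at least $\theta N$ elements of $E$. So $jn\in\Delta_k(E)$ for some $1\le j\le N$, and it follows that $\kappa_k(\theta)\ge N^{-2}$.
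\end{remark}

\section{Inverse theorems for return times}\label{returns}

For a measure-preserving system $(X,\nu,S)$ and a measurable set $A$, let
\[
\cR(A)=\{n\in\bN\colon\nu(A\cap S^{-n}A)>0\}.
\]
The next proposition is essentially due to Bj\"orklund, Fish, and Shkredov \cite{BFS}. We include a proof because we need $\nu(Z)$ in place of $\nu(A)$. It uses Kneser's theorem \cite{Kn} in the following form. Let $Y$ be a $\sigma$-compact subset of a compact abelian group with Haar measure $\mu$, and suppose $\mu(Y-Y)<2\mu(Y)$. Then the stabiliser $\Gamma$ of $Y-Y$ is open, and $\mu(Y-Y)=2\mu(Y+\Gamma)-\mu(\Gamma)$.

\begin{prop}\label{kneser}
Let $(X,\nu,S)$ be an invertible ergodic system on a standard probability space, with Kronecker $\sigma$-algebra $\mathscr K$. Let $Z=\{\bE(1_A\mid\mathscr K)>0\}$, so that $\nu(Z)\ge\nu(A)$. Suppose that
\[
0<\theta\le\nu(Z),\qquad\ld(\cR(A))\le\beta\theta,\qquad\beta<2.
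\]
Then there are $m\ge1$, a measurable map $\pi\colon X\to\bZ/m\bZ$ with $\pi\circ S=\pi+1$, and $K\subset\bZ/m\bZ$ such that $A\subset\pi^{-1}K$ up to a null set and
\begin{equation}\label{K}
\theta m\le|K|,\qquad|K-K|=2|K|-1\le\beta\theta m.
\end{equation}
In particular $|K|\le(2-\beta)^{-1}$, and $|K|=1$ if $\beta<3/2$.
\end{prop}

\begin{proof}
Realise the Kronecker factor as rotation by $\alpha$ on a compact metrisable abelian group with Haar measure $\mu$. Regard $f=\bE(1_A\mid\mathscr K)$ and $Z$ as defined on this group. The function $\psi(t)=\int f(y)f(y+t)\,d\mu(y)$ is continuous. Since $1_A-f$ has continuous spectral measure, $\nu(A\cap S^{-n}A)-\psi(n\alpha)$ tends to zero in density. Equidistribution of $n\alpha$ then gives $\ld(\cR(A))\ge\mu(\psi>\eta)$ for all $\eta>0$. Hence $\mu(\psi>0)\le\beta\theta$.

Let $(B_i)$ be a decreasing base of open neighbourhoods of $0$. The functions $y\mapsto\mu(Z\cap(y+B_i))/\mu(B_i)$ converge to $1_Z$ in $L^1$, and so almost everywhere along a subsequence. Choose a $\sigma$-compact set $Y\subset Z$, of the same measure as $Z$, on which this limit is $1$. For $y,y'\in Y$ the set $(Z-y)\cap(Z-y')$ has positive measure, so $\psi(y'-y)>0$. Thus $\mu(Y-Y)\le\beta\theta<2\mu(Y)$.

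Apply Kneser's theorem. The quotient by $\Gamma$ is finite and generated by $\alpha$, so we may identify it with $\bZ/m\bZ$. Let $\pi$ be the resulting factor map and $K$ the image of $Y$. Then $A\subset\pi^{-1}K$ up to a null set, and \eqref{K} holds. Finally, \eqref{K} implies $2|K|-1\le\beta|K|$.
\end{proof}

\begin{cor}\label{q1}
Let $(X,\nu,S)$ be any measure-preserving system. If $\ld(\cR(A))=\nu(A)>0$, then there is $m\ge1$ such that $A,S^{-1}A,\ldots,S^{-(m-1)}A$ partition $X$ up to null sets.
\end{cor}

\begin{proof}
The statement depends only on the law of $(1_A\circ S^i)_{i\ge0}$, so we may assume that $S$ is the shift on $\{0,1\}^\bZ$. For almost every ergodic component $\nu'$, the set $\cR'$ of return times of $A$ for $\nu'$ is contained in $\cR(A)$. The mean ergodic theorem gives $\nu'(A)\le\ld(\cR')\le\nu(A)$, and integrating shows that $\nu'(A)=\nu(A)$ almost surely. Now apply Proposition \ref{kneser} to $\nu'$ with $\theta=\nu(A)$ and $\beta=1$. It gives $m=1/\nu(A)$ and shows that $A$ is a fibre of $\pi$. The conclusion therefore holds for almost every component, with the same $m$.
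\end{proof}

\section{Inverse theorems for trees}\label{inversesec}

In this section $(G,s)$ is admissible for $T$, $2\le r\le q$, and $\theta=\theta_r(s)>0$. We keep the processes $\xi,\zeta$ and the realisation $b$ from the proof of Theorem \ref{symm}. Since $G(D^{r,2})\subset G(F^r)$, the hypotheses below follow from the corresponding ones for $F^r$.

\begin{thm}\label{inverse2}
Suppose that $\ld(G(D^{r,2}))\le\beta\theta$ with $\beta<2$. Then there are a positive integer $m\le((2-\beta)\theta)^{-1}$ and a set $K\subset\bZ/m\bZ$ satisfying \eqref{K} such that $G(D^{r,2})$ contains every large $n$ whose residue lies in $K-K$. In particular, it contains all large multiples of $m$.
\end{thm}

\begin{proof}
Consider the shift system of $\zeta$, with law $\nu$, and the set $A=\{\zeta_0\ge r\}$. By \eqref{theta} we have $\nu(A)\ge\theta$, and $\cR(A)\setminus G(D^{r,2})$ is finite. So Proposition \ref{kneser} applies, and $m\le|K|/\theta\le((2-\beta)\theta)^{-1}$. Since $\theta m\ge(2|K|-1)/\beta>|K|-\frac12$, we have
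\[
\nu(\pi^{-1}K\setminus A)\le\frac{|K|}m-\theta<\frac1{2m}.
\]
Thus $A$ fills more than half of each fibre above $K$. If $n\equiv y-x$ with $x,y\in K$, then $A$ and $S^{-n}A$ both fill more than half of $\pi^{-1}(x)$. Hence $n\in\cR(A)$.
\end{proof}

Let $w_{r,k}(N)$ be the number of words in $[q]^N$ with no $k$ consecutive entries at least $r$. This sequence is submultiplicative, so $\lambda_{r,k}=\lim_Nw_{r,k}(N)^{1/N}$ exists. For $q=r=2$ it is the positive root of $x^k=x^{k-1}+\cdots+x+1$.

\begin{thm}\label{inverse32}
Suppose that $\ld(G(D^{r,2}))\le\beta\theta$ with $\beta<3/2$. There is an integer $m$ with $\theta\le1/m\le\beta\theta$ such that the following hold for all $k\ge2$.
\begin{itemize}
\item[(a)] If $(1-\beta^{-1})k<1$, then $m\bN\setminus G(D^{r,k})$ is finite.
\item[(b)] If $\beta\,\theta_r(\log_q\lambda_{r,k})<1$, then $m\bN\subset G(D^{r,k})$.
\item[(c)] If $\beta=1$, then $1\in G(V^{r,m,k})$.
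\end{itemize}
\end{thm}

\begin{proof}
This time we use the shift system of $\xi$ and the set $A=\{\xi_0\ge r\}$, for which $\cR(A)\subset G(D^{r,2})$. Let $\mathscr K$ and $Z$ be as in Proposition \ref{kneser}. The Kronecker factor has zero entropy, so it is measurable with respect to the past $\xi_{(-\infty,0)}$. Outside $Z$ we have $\xi_0\le r-1$ almost surely. Therefore
\[
s\log q\le H(\xi_0\mid\xi_{(-\infty,0)})\le H(\xi_0\mid\mathscr K)\le\nu(Z)\log q+(1-\nu(Z))\log(r-1),
\]
that is, $\nu(Z)\ge\theta$. Proposition \ref{kneser} gives $|K|=1$ and $\theta\le1/m\le\beta\theta$. So almost surely there is a class $u$ modulo $m$ such that
\begin{equation}\label{class}
\xi_i\le r-1\quad\text{for all }i\not\equiv u\pmod m.
\end{equation}

(a) Let $E=\{i\colon b_i\ge r\}$. Apart from finitely many elements, $\Delta_2(E)$ is contained in $\cR_{(r,r)}(\xi)$, which by \eqref{class} is contained in $m\bN$. By \eqref{oneclass}, $E$ lies in one class modulo $m$. Its relative density in that class is at least $m\theta\ge\beta^{-1}$. If $(1-\beta^{-1})k<1$, a union bound shows that any $k$ translates of $E$ by multiples of $m$ intersect. Hence $m\bN\subset\Delta_k(E)$, and $\Delta_k(E)\setminus G(D^{r,k})$ is finite by the proof of Theorem \ref{direct}.

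(b) Suppose that $n=jm\notin G(D^{r,k})$, where $j\ge1$. Then almost surely $\xi$ has no $k$ successive entries at least $r$ along a progression of difference $n$. The class $u$ meets $[0,nN)$ in $j$ such progressions, each of length $N$. By \eqref{class}, $\xi_{[0,nN)}$ takes at most $m(r-1)^{(m-1)jN}w_{r,k}(N)^j$ values with positive probability. Letting $N\to\infty$ gives
\[
s\le\frac{m-1}m\log_q(r-1)+\frac1m\log_q\lambda_{r,k}.
\]
Equivalently $m\theta\le\theta_r(\log_q\lambda_{r,k})$. Since $m\theta\ge\beta^{-1}$, this contradicts the hypothesis.

(c) Here $\theta=1/m$. Let $c\in[q]^{mk}$ have $c_j=q$ for $m\mid j$ and $c_j=r-1$ otherwise, and put $M=\prod_jc_j$. Then $s\log q=(\log M)/mk$. By \eqref{class}, every block of $\xi$ of length $mk$ starting in the class $u$ is bounded coordinatewise by $c$. If $1\notin\cR_c(\xi)$, then almost surely no such block equals $c$. In that case $\xi_{[0,mkN)}$ takes $O((M-1)^N)$ values, contradicting $h(\xi)\ge s\log q$. Hence $1\in G(D(c))$. As $k$ is arbitrary, every $V^{r,m,k'}$ is contained in one of these configurations $D(c)$.
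\end{proof}

\begin{eg}\label{sharp}
The thresholds in these theorems are sharp.

For Theorem \ref{inverse2}, let $\alpha$ be irrational, $\theta<1/2$, and $E=\{i\colon i\alpha\bmod1\in[0,\theta)\}$. In $T^r_E$ the set $G(D^{r,2})$ is contained in $\{n\colon\|n\alpha\|<\theta\}$. The latter set has density $2\theta$ and omits infinitely many multiples of every $m$.

For Theorem \ref{inverse32}(a), take $T^r_E$ with $E=\bN\setminus k\bN$ and $k\ge4$. The hypothesis holds with $\theta=1-1/k$ and $\beta=1/\theta<3/2$, which forces $m=1$. Here $(1-\beta^{-1})k=1$, and $D^{r,k}$ does not appear with any parameter coprime to $k$.

For Theorem \ref{inverse32}(b), let $T$ consist of the words with no $k$ consecutive letters from $\{r-1,\ldots,q-1\}$. Take $s=\dimM T=\log_q\lambda_{r,k}$ and $\beta=1/\theta$, so that $\beta\,\theta_r(\log_q\lambda_{r,k})=1$. Whenever $\beta<3/2$, we again have $m=1$. Among any $r$ siblings one ends in a letter at least $r-1$, so $D^{r,k}_1=\emptyset$.

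The case $q=r=k=2$ of the last example is the tree of Remark \ref{optimal}. Every vertex not ending in $1$ lies in $F_n^2$ for all $n$, so $G^\ast(F^2)=\bN$ and the period is $m=1$. With $\beta=1.45$ we have $\ld(G^\ast(F^2))<\beta\dim T$ and $2(1-\beta^{-1})<1$, and yet $D^{2,2}_1=\emptyset$. This gives the negative answer to \cite[Question 6.5]{FJ} mentioned in the introduction.
\end{eg}

\begin{question}
The proof of Theorem \ref{symm} gives no bound on the number of exceptional parameters. If one only requires $\dim T_b\ge s-\varepsilon$, can this number be bounded in terms of $q$, $C$, and $\varepsilon$?
\end{question}

\end{document}
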